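# OPTIMAL ESTIMATION OF PORTFOLIO RISK AND EIGENVALUES OF VAST VOLATILITY MATRICES FROM NONSYNCHRONIZED DATA

Claude

*Autonomous unpublished manuscript*

A large number of assets and mismatched trading times are usually regarded as obstacles to volatility estimation. This paper shows that both carry information about portfolio variances and about the eigenvalues of the integrated volatility matrix. Only moment conditions are imposed, with no sparsity, factor structure or eigenvalue gap. Suppose that each of $p$ assets is observed with noise at $n$ independent random times. For every portfolio $w$, the minimax rate for its integrated variance is $n^{-1/4}\|w\|_1\|w\|_{4/3}$, which equals $(np)^{-1/4}$ for equal weights. For the eigenvalues divided by $p$, the minimax rate is $(np)^{-1/4}+(n^2p)^{-1/5}$, up to a power of $np$ that is arbitrarily small when enough moments exist. In particular, seven trades per asset give consistency as $p\to\infty$. If the times are synchronized or deterministic, no estimator can beat the rate $n^{-1/2}$, however large $p$ is.

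**1. Introduction.** Tick-by-tick prices make it possible to measure volatility within a single day. They are usually described as a diffusion observed at discrete times with micro-structure noise. From $n$ observations on one asset, integrated volatility can be estimated at the rate $n^{-1/4}$ [Zhang (2006), Jacod et al. (2009)] and no faster [Gloter and Jacod (2001)]. Different assets trade at different times, but covariations can still be estimated at the rate $n^{-1/2}$ without noise [Hayashi and Yoshida (2005)] and $n^{-1/4}$ with noise [Christensen, Podolskij and Vetter (2013)]. For a fixed number of noisy assets, nonsynchronization has no first-order effect on efficiency [Bibinger et al. (2014)].

Wang and Zou (2010) let the number $p$ of assets grow. They estimated the integrated volatility matrix $\Gamma$ under sparsity, counted nonsynchronization among the difficulties, and asked for optimal rates. Tao, Wang and Zhou (2013) found the optimal rate for sparse $\Gamma$ and synchronized data. In the applications that motivate this work, the quantities reported are portfolio variances $w^T\Gamma w$ and eigenvalues of $\Gamma$. Fan, Li and Yu (2012) bound the error in $w^T\Gamma w$ by $\|w\|_1^2$ times the largest entrywise error. Principal components have been studied under factor models [Aït-Sahalia and Xiu (2017), Kong (2018), Dai, Lu and Xiu (2019), Chen, Mykland and Zhang (2020)]. To our knowledge, the existing guarantees for these quantities all require $n\to\infty$, and none is faster than the rate for a single asset.

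A simple example suggests that more is possible. Let all $p$ log prices equal $\sigma W_t$ for one Brownian motion $W$. If the assets trade at the same $n$ times, the data involve $n$ values of $W$, and $\sigma^2$ cannot be estimated faster than $n^{-1/2}$. If they trade at independent random times, the data are $np$ noisy values of $W$, and the rate is $(np)^{-1/4}$. The example depends on knowing that the prices coincide. In general they move apart in an arbitrary way, and the portfolios that carry the large eigenvalues are unknown.

This paper shows that the rate in the example needs no such knowledge. For portfolio variance we find the minimax rate, up to constants, for all weights and sample sizes, under both random and deterministic sampling. The errors of the individual assets add in the $\ell_{4/3}$-norm instead of the $\ell_1$-norm. For eigenvalues we construct a two-stage estimator. It first finds a few trial portfolios at a coarse time resolution, and then measures their covariation at a resolution that can be much finer than the trading frequency of any asset. It estimates all eigenvalues of $\Gamma/p$ at essentially the rate $(np)^{-1/4}$ when $p\le n^3$, and $(n^2p)^{-1/5}$ when $p\ge n^3$. We prove that both exponents are optimal, and that the times must be both random and nonsynchronized for either quantity to be estimated faster than $n^{-1/2}$.

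The closest precedent that we know is in functional data analysis. There, independent designs beat common designs for estimating a smooth mean curve [Cai and Yuan (2011)], and principal components can be estimated from a few points per curve [Hall, Müller and Wang (2006)]. Repeat-sales indices also pool infrequent trades [Bailey, Muth and Nourse (1963)]. Our targets are quadratic variations of rough and arbitrarily dependent paths, so the rates and proofs are different. We borrow pre-averaging [Jacod et al. (2009)], inverse probability weighting [Horvitz and Thompson (1952)], principal components of the time-by-time Gram matrix [Connor and Korajczyk (1986)], and Rayleigh–Ritz approximation on a sketched subspace [Halko, Martinsson and Tropp (2011)].

Section 2 describes the model, Section 3 the estimators and Section 4 the results. Upper bounds are proved in Section 5 and lower bounds in Section 6. Section 7 proves two supporting propositions.

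## 2. The set-up.

2.1. *Observed data.* For asset $i=1,\dots,p$ with true log price $X_i$, we observe times $t_{i\ell}\in[0,1]$ and

$$Y_{i\ell}=X_i(t_{i\ell})+\varepsilon_{i\ell},\qquad \ell=1,\dots,n_i,\quad n_i\ge7 .\tag{1}$$

The $\varepsilon_{i\ell}$ are independent with mean zero, and their unknown law may depend on $i$. Prices, noise and times are mutually independent. A known number $\tau\in[0,1]$ bounds the size of the noise, as specified in condition A1 below. We consider two schemes.

*Random sampling.* The $t_{i\ell}$ are i.i.d. uniform on $[0,1]$. This is Poisson trading with unknown asset-specific rates, given the numbers of trades.

*Deterministic sampling.* The times are nonrandom, and every interval of length $C_0/n_i$ contains a time of asset $i$. This covers the designs of Wang and Zou (2010).

2.2. *Price model.* The vector $X=(X_1,\dots,X_p)^T$ satisfies

$$dX(t)=\mu(t)\,dt+\sigma(t)^T dB_t,\qquad \gamma(t)=\sigma(t)^T\sigma(t),\qquad \Gamma=\int_0^1\gamma(t)\,dt ,\tag{2}$$

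where $B$ is a standard Brownian motion of any finite dimension and $\mu,\sigma$ are progressively measurable. They may be discontinuous and may depend on $B$ in any way. Put $\Sigma=\Gamma/p$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_p$. We estimate these eigenvalues, and $w^T\Gamma w$ for given $w\in\mathbb R^p$. The accuracy of asset $i$ is summarized by

$$\nu_i=\tau^2/n_i+1/n_i^2 .$$

## 3. Estimation methodology.

3.1. *Smoothed returns.* For an integer $m\ge2$, called the resolution, let $\phi=(\phi_1,\dots,\phi_{m-1})^T$ with

$$\phi_k(t)=\cos\{\pi(mt-k)/2\}\,1(|mt-k|\le1).$$

Then $\sum_k\phi_k^2=1$ on $[1/m,1-1/m]$. The derivative $\phi'(t)$ has at most two nonzero coordinates, each of size at most $\pi m/2$. Hence $\int\phi'\phi'^T dt$ has norm at most $\pi^2m/2$. The smoothed returns of asset $i$ are

$$a_i(m)=\int_0^1\phi\,dX_i=-\int_0^1\phi'(t)X_i(t)\,dt .$$

Under random sampling, draw at random from the observations of asset $i$ seven disjoint sets. Six are subsamples $I_i^1,\dots,I_i^6$ of size $q_i=\lfloor n_i/7\rfloor$. The last is a pilot sample of size $k_i=\min\{q_i,\lceil\tau^{-2}\rceil\}$. Let $\tilde X_i(t)$ be the pilot observation nearest in time to $t$, and define

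$$\hat a_i^s(m)=-\int_0^1\phi'\tilde X_i\,dt-\frac1{q_i}\sum_{\ell\in I_i^s}\phi'(t_{i\ell})\{Y_{i\ell}-\tilde X_i(t_{i\ell})\}.\tag{3}$$

This is unbiased for $a_i(m)$ given the price path, even when $m$ is much larger than $n_i$.

Under deterministic sampling, take $4\le m\le n_i/(8C_0)$. Let $\bar Y^1_{ik}$ and $\bar Y^2_{ik}$ be the averages of the odd-numbered and even-numbered observations, in time order, that fall in $((k-1)/m,k/m]$. Put

$$\hat a_i^1(m)=(\bar Y^1_{i,k+1}-\bar Y^1_{ik})_{k=2}^{m-2},\qquad \hat a_i^2(m)=(\bar Y^2_{i,k+2}-\bar Y^2_{i,k-1})_{k=2}^{m-2}.\tag{4}$$

The second window covers the first, in the spirit of Hayashi and Yoshida (2005).

3.2. *Portfolio variance estimator.* Discard the assets with $w_i=0$, and set

$$J=\sum_i|w_i|^{4/3}\nu_i^{1/3},\qquad m_i=1+\lfloor J^{1/2}(|w_i|\nu_i)^{-2/3}\rfloor,\qquad m_{ij}=\min(m_i,m_j).\tag{5}$$

Since $J^{1/2}(|w_i|\nu_i)^{-2/3}\ge\nu_i^{-1/2}>1$, we have $m_i\ge2$. Our estimator is

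$$\widehat R=\sum_{i,j}w_iw_j\,\hat a_i^1(m_{ij})^T\hat a_j^2(m_{ij}).$$

Under deterministic sampling, cap $m_i$ at $\lfloor n_i/(8C_0)\rfloor$ and omit the terms with $m_{ij}<4$. The resolutions are too fine for estimating single entries of $\Gamma$. The large errors in the entries cancel in the sum.

3.3. *Eigenvalue estimator.* Consider random sampling with $n_i=n$, so that $\nu_i=\nu$. (Surplus observations can be discarded.) Put

$$r=r_{n,p}=\max\{(\nu/p)^{1/4},\ (\nu^2/p)^{1/5}\}.\tag{6}$$

Let $A(m)$ and $\hat A^s(m)$ be the matrices with rows $p^{-1/2}a_i(m)^T$ and $p^{-1/2}\hat a_i^s(m)^T$. Write $\operatorname{sym}(M)=(M+M^T)/2$. A *level* is a number $x\in\{1,1/2,1/4,\dots\}$ with $x\ge r$. The subscripts $c$ and $f$ refer to the coarse and fine resolutions

$$m_c=\lceil1/r\rceil,\qquad m_f=\lceil x/r^2\rceil .$$

In stage one, compute $\hat G=\operatorname{sym}\{(\hat A_c^1)^T\hat A_c^2\}$ and its eigenvalues $g_1\ge g_2\ge\cdots$. Set $g_k=0$ for $k\ge m_c$. Let $x(k)$ be the largest level not exceeding $g_k$. If there is none, put $\hat\lambda_k=0$.

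In stage two, for each level $x$, let $D$ be the $d\times d$ diagonal matrix of those $g_j$ that are at least $x/4$. Let the columns of $\Phi$ be corresponding orthonormal eigenvectors. Form two sets of trial portfolios and their fine returns,

$$\hat W=\hat A_c^3\Phi D^{-1},\qquad \hat W'=\hat A_c^5\Phi D^{-1},\qquad \hat N=\hat W^T\hat A_f^4,\qquad \hat N'=\hat W'^T\hat A_f^6,$$

and put $\hat K=\operatorname{sym}(\hat N\hat N'^T)$. The estimator $\hat\lambda_k$ is the $k$th largest eigenvalue of $D^{1/2}\hat KD^{1/2}$ at level $x(k)$, truncated to $[0,2g_k]$.

**4. Asymptotic theory.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $\preceq$ for the semidefinite order. Constants $C,c>0$ depend only on $C_0$ and on the exponent $\beta$ below. Our only condition on prices and noise is the moment condition of Wang and Zou (2010), with the scale normalized.

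A1: For a fixed $\beta\ge2$ and all $i,t,\ell$,

$$E\gamma_{ii}(t)^\beta\le1,\qquad E|\mu_i(t)|^{2\beta}\le1,\qquad E|\varepsilon_{i\ell}|^{2\beta}\le\tau^{2\beta}.$$

Let $\mathcal M$ be the class of all models (1)–(2) that satisfy A1. Define

$$r(w)=\|w\|_1\Big(\sum_i|w_i|^{4/3}\nu_i^{1/3}\Big)^{3/4},\qquad r^*(w)=\|w\|_1\sum_i|w_i|\,n_i^{-1/2}.$$

THEOREM 1. *For every $w$ and every model in $\mathcal M$, the root mean squared error of $\widehat R$ as an estimator of $w^T\Gamma w$ is at most $Cr(w)$ under random sampling. It is at most $C\{r(w)+r^*(w)\}$ under deterministic sampling.*

REMARK 1. For $\tau=1$ and $n_i=n$, $r(w)$ is of order $n^{-1/4}\|w\|_1\|w\|_{4/3}$. The best entrywise bound gives $n^{-1/4}\|w\|_1^2$. For equal weights $1/p$ the rate is $(np)^{-1/4}$, as if all trades had been made in the portfolio itself. Without noise it is $n^{-1/2}p^{-1/4}$.

THEOREM 2. *Assume random sampling with $n_i=n$. The following hold uniformly over $\mathcal M$ as $np\to\infty$.*

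(1) *There is an absolute constant $C_1$ such that, with probability tending to one,*

$$\max_{1\le k\le p}|\hat\lambda_k-\lambda_k|\le C(np)^{C_1/\beta}\,r_{n,p}.$$

(2) *Fix $\tau,\alpha,b>0$. If $p\le n^{3-\alpha}$ and $\beta$ is large enough in terms of $\alpha$, then*

$$\max_{k:\lambda_k\ge b}|\hat\lambda_k-\lambda_k|=O_P\{(np)^{-1/4}\}.$$

REMARK 2. For $\tau=1$, $r_{n,p}$ is of order $(np)^{-1/4}+(n^2p)^{-1/5}$, and the second term takes over at $p\asymp n^3$. If $\beta>5C_1$, the estimator is consistent for $n=7$ and $p\to\infty$. Part (2) covers the eigenvalues of $\Gamma$ of order $p$, which are the pervasive ones in a factor model. They may be tied.

We call $\Delta$ a *lower bound* for a quantity $T$ if

$$\inf_{\hat T}\sup_{\mathcal M}P(|\hat T-T|\ge c\Delta)\ge1/5,$$

where the infimum is over all estimators. Statements about $\lambda_1$ assume $n_i=n$.

THEOREM 3. *Assume random sampling.*

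(1) *If $\tau^2\ge1/\min_in_i$, then $r(w)$ is a lower bound for $w^T\Gamma w$, and $r_{n,p}$ is a lower bound for $\lambda_1$.*

(2) *For every $\tau\in[0,1]$, $r(w)\{\log(ep)\}^{-1/4}$ is a lower bound for $w^T\Gamma w$, and $\{\nu/(p\log(ep))\}^{1/4}$ is a lower bound for $\lambda_1$.*

THEOREM 4. *Suppose that the times are nonrandom, or that they are the same for all assets. Then $r(w)+r^*(w)$ is a lower bound for $w^T\Gamma w$, and $\{\tau^2/(np)\}^{1/4}+n^{-1/2}$ is a lower bound for $\lambda_1$.*

REMARK 3. Theorem 1 is therefore sharp up to constants under deterministic sampling, and under random sampling in the noise case $\tau^2\ge1/\min_in_i$. Theorem 2(2) is sharp for small $b$, because the lower bound $(np)^{-1/4}$ is proved with $\lambda_1$ bounded away from zero. Random times beat every synchronized or deterministic design once $p\gg1+n\tau^2$. For a single asset's variance the lower bound does not tend to zero when $n$ is bounded. Thus Theorem 2 holds in situations where the entries of $\Gamma$ cannot be estimated.

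REMARK 4. Three gaps remain. The first is the factor $(np)^{C_1/\beta}$ in Theorem 2(1). The second is the logarithm in Theorem 3(2). Third, for $\tau^2<1/n$ we have no lower bound matching the second term in (6), which then matters only for $p\gtrsim n^6$. The upper bounds extend to known sampling densities $f_i$ bounded away from zero, on dividing each summand in (3) by $f_i(t_{i\ell})$. Unknown densities, price-dependent times and jumps are not covered, and we make no claim about finite-sample performance.

**5. Proofs of Theorems 1 and 2.** We state two propositions, which are proved in Section 7. For $x>0$ put

$$\|M\|_x=\|(\Sigma+xI)^{-1/2}M(\Sigma+xI)^{-1/2}\|,\qquad S(m)=A(m)A(m)^T .$$

When $n_i=n$, we write $u\prec v$ if

$$P\{u>C(np)^{C'/\beta}v\}\le C(np)^{-1/\beta}$$

for an absolute constant $C'$. This relation is preserved by finite sums and products, and it absorbs factors $\log(np)$. By Markov's inequality it follows from a bound on a mean or a conditional mean.

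PROPOSITION 1. (i) *Let $h_k,\tilde h_k$, $1\le k<m$, be nonrandom functions with values in $[0,1]$ that vanish outside $[(k-2)/m,(k+2)/m]$. Suppose $\sum_kh_k\tilde h_k=1$ on $(2/m,1-2/m)$. Then*

$$E\Big|\int h_k\,dX_i\Big|^{2\beta}\le Cm^{-\beta},\qquad E\Big(\sum_k\int h_k\,dX_i\int\tilde h_k\,dX_j-\Gamma_{ij}\Big)^2\le C/m .$$

*In particular, $E|a_i(m)|^{2\beta}\le C$ and $E\|S(m)-\Sigma\|_F^2\le C/m$.*

(ii) *If $1/x\le m\le Cnp$, then $\|S(m)-\Sigma\|_x\prec(xm)^{-1/2}$.*

Under random sampling, let $\mathcal F$ be generated by $(X,\mu,\sigma)$ and the pilot samples. Put $\xi_i^s(m)=\hat a_i^s(m)-a_i(m)$ and $\Xi^s(m)=\hat A^s(m)-A(m)$. Also put

$$\varrho_i(t)=\frac{\{X_i(t)-\tilde X_i(t)\}^2+\tau^2}{n_i\nu_i},\qquad V_i=\sup_t\varrho_i(t).$$

PROPOSITION 2. (i) *Given $\mathcal F$, the families $\{\xi_i^s(m)\}_m$ are centered and independent over $(i,s)$, and*

$$\operatorname{Cov}(\xi_i^s\mid\mathcal F)\preceq C\nu_i\int\varrho_i\,\phi'\phi'^Tdt\preceq C\nu_imV_iI.\tag{7}$$

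*Moreover, $E\varrho_i(t)^\beta\le C$ and $EV_i^\beta\le Ck_i$.*

(ii) *Let $n_i=n$ and $m\le Cnp$. Then $\max_iV_i\prec1$ and $\max_i|\xi_i^s|\prec m\sqrt\nu$. Let $L$ and $R$ have at most $Cnp$ columns and be determined by $\mathcal F$ and the subsamples other than $s$. Denote the rows of $L$ by $L_i$. Then*

$$E(\|L^T\Xi^sR\|_F^2\mid\mathcal F,L,R)\le\frac{C\nu m}p\,\|R\|_F^2\sum_iV_i|L_i|^2,\tag{8}$$

$$\|L^T\Xi^sR\|\prec\sqrt{\frac{\nu m}p}\,\big(\|L\|\|R\|_F+\|L\|_F\|R\|\big)+m\sqrt{\frac\nu{np}}\,\max_i|L_i|\,\|R\|.\tag{9}$$

PROOF OF THEOREM 1. Write $\hat a_i^s=a_i^s+\xi_i^s$, where $a_i^s$ is the conditional mean given the prices. We claim that at each resolution $m$ used for the pair $(i,j)$,

$$E(a_i^{1T}a_j^2-\Gamma_{ij})^2\le\frac Cm,\qquad E(\xi_i^{1T}a_j^2)^2\le C\nu_im,\qquad E(\xi_i^{1T}\xi_j^2)^2\le C\nu_i\nu_jm^3,\tag{10}$$

and likewise $E(a_i^{1T}\xi_j^2)^2\le C\nu_jm$.

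Under random sampling, the first bound is Proposition 1(i). The second follows from (7) and the Cauchy–Schwarz inequality, since $E|\phi'(t)^Ta_j|^4\le Cm^2$. The third expectation is at most

$$C\nu_i\nu_j\iint E\{\varrho_i(u)\varrho_j(t)\}\,\{\phi'(u)^T\phi'(t)\}^2\,du\,dt .$$

The integrand is at most $Cm^4$ and vanishes for $|u-t|>2/m$.

Under deterministic sampling, each average in (4) contains at least $cn_i/m$ observations. Hence $\xi_i^s$ is independent of $X$ with covariance at most $C\tau^2(m/n_i)I$, which gives the noise bounds. The $k$th coordinates of $a_i^1$ and $a_j^2$ are $\int h_k\,dX_i$ and $\int\tilde h_k\,dX_j$ for functions with values in $[0,1]$. Here $h_k$ is supported on $((k-1)/m,(k+1)/m]$, and $\tilde h_k=1$ on that interval. By telescoping, $\sum_kh_k=1$ on $(2/m,1-2/m)$. Proposition 1(i) now gives the first bound.

Expand $\widehat R-w^T\Gamma w$ into the parts with zero, one and two factors $\xi$. We bound the first part by Minkowski's inequality. In the part linear in $\xi^1$, the contributions of different $i$ are orthogonal, and we apply Minkowski's inequality to each inner sum over $j$. The part linear in $\xi^2$ is treated symmetrically. In the last part, all terms are orthogonal and $m_{ij}^3\le(m_im_j)^{3/2}$. By (10), the root mean squared error is at most a constant times

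$$\|w\|_1\sum_i|w_i|m_i^{-1/2}+\|w\|_1\Big(\sum_iw_i^2\nu_im_i\Big)^{1/2}+\sum_iw_i^2\nu_im_i^{3/2}.$$

By (5), each of the three terms is at most $C\|w\|_1J^{3/4}=Cr(w)$. Capping $m_i$ reduces the last two terms and adds at most $Cr^*(w)$ to the first. The omitted pairs obey the same bound as the first term, because $E\Gamma_{ij}^2\le1$. $\square$

For Theorem 2, fix a level $x$ and define

$$G=A_c^TA_c,\qquad W=A_c\Phi D^{-1},\qquad N=W^TA_f,\qquad K=NN^T,$$

$$\eta_c=\|S_c-\Sigma\|_x,\qquad \eta_f=\|S_f-\Sigma\|_x,\qquad \zeta=\|\hat G-G\|/x,\qquad \omega=\|\hat K-K\|.$$

The following deterministic lemma shows that the coarse error $\eta_c$ enters only through its square, with no assumption on eigenvalue gaps.

LEMMA 1. *There is an absolute constant $c_0>0$ such that the following hold on the event $\Omega_x=\{\eta_c,\eta_f,\zeta\le c_0\}$.*

(a) *For $k\le p$, $|g_k-\lambda_k|\le2c_0(\lambda_k+x)$. In particular, $g_k\ge x$ implies $3g_k/4\le\lambda_k\le2g_k$.*

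(b) *$d\le8\operatorname{tr}(G)/x$, $\|W\|^2\le C/x$ and $\|K-I\|\le1/2$.*

(c) *If also $\omega\le c_0$ and $g_k\ge x$, then*

$$|\lambda_k(D^{1/2}\hat KD^{1/2})-\lambda_k|\le C(\eta_c^2+\eta_f+\zeta+\omega)\lambda_k .$$

PROOF. The matrices $G$ and $S_c$ have the same nonzero eigenvalues, and

$$(1-\eta_c)(\Sigma+xI)\preceq S_c+xI\preceq(1+\eta_c)(\Sigma+xI).\tag{11}$$

Weyl's inequality gives (a). It also shows that $G$ has $d$ eigenvalues of size at least $x/8$, which bounds $d$.

Let $U=A_c\Phi D^{-1/2}$. Then $\|U^TU-I\|\le4\zeta$, so $\|W\|^2\le C/x$. Since $A_c^TW=\Phi+(G-\hat G)\Phi D^{-1}$, we have $\|W^TS_cW-I\|\le C\zeta$. By (11), $\|W^T(\Sigma+xI)W\|\le C$. Therefore $\|K-I\|\le C(\zeta+\eta_c+\eta_f)$, which proves (b).

For (c), note that $(1-2\omega)K\preceq\hat K\preceq(1+2\omega)K$ and $D^{1/2}KD^{1/2}=U^TS_fU$. Let $\tilde U=U(U^TU)^{-1/2}$. By the min–max principle, the $k$th eigenvalues of $U^TS_fU$ and $\tilde U^TS_f\tilde U$ agree up to a factor $1\pm4\zeta$. The latter differs from $\lambda_k(\tilde U^T\Sigma\tilde U)$ by at most $\eta_f(\lambda_k+x)$.

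Let $P=\tilde U\tilde U^T$ and $P^\perp=I-P$. Let $Q$ consist of $k$ leading orthonormal eigenvectors of $\Sigma$, with $\Sigma Q=Q\Lambda$. Since $\Sigma\succeq\lambda_kQQ^T$,

$$\lambda_k(1-\|P^\perp Q\|^2)\le\lambda_k(\tilde U^T\Sigma\tilde U)\le\lambda_k .$$

It remains to show that $\|P^\perp Q\|\le C(\eta_c+\zeta)$. Because $P^\perp A_c\Phi=0$,

$$\|P^\perp A_c\|^2\le\|A_c(I-\Phi\Phi^T)\|^2\le x/4+\zeta x\le x/3 .$$

By (11) this gives $\|P^\perp(\Sigma+xI)^{1/2}\|^2\le2x$. Next, $P^\perp S_cU=P^\perp A_c(G-\hat G)\Phi D^{-1/2}$, so $\|P^\perp S_cP\|\le C\zeta x$. Now use the identity

$$P^\perp Q=(P^\perp S_cP^\perp)P^\perp Q\Lambda^{-1}+P^\perp S_cPQ\Lambda^{-1}-P^\perp(S_c-\Sigma)Q\Lambda^{-1}.$$

By (a), $\|\Lambda^{-1}\|\le4/(3x)$ and $\|(\Sigma+xI)^{1/2}Q\Lambda^{-1}\|\le Cx^{-1/2}$. Hence

$$\|P^\perp Q\|\le\tfrac49\|P^\perp Q\|+C\zeta+C\eta_c,$$

and (c) follows. $\square$

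PROOF OF THEOREM 2. From (6) and $\nu\ge n^{-2}$,

$$\nu/p\le r^4,\qquad \nu^2/p\le r^5,\qquad (np)^{-1/2}\le r .\tag{12}$$

In particular, all resolutions are at most $Cnp$. Proposition 1 gives $\eta_c^2\prec r/x$, $\eta_f\prec r/x$ and $\operatorname{tr}G+\operatorname{tr}\Sigma\prec1$.

*Stage one.* Applying (8) with $R=I$ and $L=A_c$ or $A_f$, and (9) with $L=I$ and $R=I$, we obtain

$$\|A_c^T\Xi_c^s\|_F+\|A_f^T\Xi_c^s\|_F\prec m_c\sqrt{\nu/p}\le2r,\qquad \|\Xi_c^s\|\prec r+\sqrt{\nu/r}.\tag{13}$$

Now apply (9) to $\Xi_c^2$ with $L=\Xi_c^1$ and $R=I$. We have $\|L\|_F\le m_c^{1/2}\|L\|$ and $\max_i|L_i|\prec m_c\sqrt{\nu/p}$. Hence

$$\|(\Xi_c^1)^T\Xi_c^2\|\prec r^2+\nu p^{-1/2}r^{-3/2}\le2r .\tag{14}$$

By (13) and (14), $\zeta\prec r/x$.

*Stage two.* The bounds in this step hold on $\Omega_x$, which is determined by $\mathcal F$ and subsamples 1 and 2. Put $F=\hat W-W=\Xi_c^3\Phi D^{-1}$. Then

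$$\hat N-N=F^TA_f+\hat W^T\Xi_f^4 .$$

Since $\|\Phi D^{-1}\|\le4/x$, (13), Lemma 1(b) and the propositions give

$$\|F^TA_f\|\prec\frac rx,\qquad \|\hat W\|^2\prec\frac1x+\frac\nu{rx^2},\qquad \max_i|\hat W_i|\prec\frac{1+\sqrt\nu/r}{x\sqrt p},\qquad d\prec\frac1x .$$

With $m_f\le2x/r^2$ and (12), these imply

$$\frac{\nu m_f}p\|\hat W\|^2\prec\frac{r^2}x,\qquad m_f\sqrt{\frac\nu{np}}\,\max_i|\hat W_i|\prec r .$$

For any $R$ that does not involve subsample 4, (9) therefore yields

$$\|\hat W^T\Xi_f^4R\|\prec rx^{-1/2}\|R\|_F+(r/x)\|R\| .\tag{15}$$

Taking $R=I$ shows that $\|\hat N\|\prec1$. In the same way $\|\hat N'\|\prec1$. Now take $R=\hat N'^T$ in (15), and $R=N^T$ in its counterpart for subsamples 5 and 6. Both choices satisfy $\|R\|_F\le d^{1/2}\|R\|\prec x^{-1/2}$. From

$$\hat N\hat N'^T-NN^T=(\hat N-N)\hat N'^T+N(\hat N'-N)^T\tag{16}$$

we conclude that $\omega1_{\Omega_x}\prec r/x$.

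*Part (1).* There are $O(\log np)$ levels. Hence there is $H=C(np)^{C'/\beta}\ge1$ such that, with probability tending to one, $\operatorname{tr}G+\operatorname{tr}\Sigma\le H$ and

$$\max\{\eta_c^2,\ \eta_f,\ \zeta,\ \omega1_{\Omega_x}\}\le Hr/x\qquad\text{at every level }x .$$

All of Lemma 1 then applies at the levels $x\ge x_*=Hr/c_0^2$. There are three cases.

If $x(k)\ge x_*$, truncation does not increase the error, by Lemma 1(a). Also $\lambda_k/x(k)\le4$ when $x(k)<1$, and $\lambda_k\le H$ when $x(k)=1$. Lemma 1(c) bounds the error by $CH^2r$.

For the other $k$, suppose first that $x_*\le1$, and let $x<2x_*$ be the smallest level not below $x_*$. Then $g_k<x$. By Lemma 1(a) and truncation, both $\lambda_k$ and $\hat\lambda_k$ lie in $[0,Cx_*]$.

If $x_*>1$, both lie in $[0,4H]$, and $4H\le4Hx_*$.

In every case the error is at most $CH^2r$, which proves (1).

*Part (2).* Here constants may depend on $\tau,\alpha,b$. We have $r\asymp(np)^{-1/4}$, and the $k_i$ are bounded, so $EV_i^\beta\le C$. Fix a level $x$.

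Proposition 1(i) and $\|M\|_x\le\|M\|_F/x$ give $\eta_c^2+\eta_f=O_P(r)$. By (8), the first bound in (13) holds with $O_P$ in place of $\prec$. The middle expression in (14) is at most $Cr(r+n^{-\alpha/8})$, and $np\le n^4$. So the left side of (14) is $o_P(r)$ for large $\beta$. Thus $\zeta=O_P(r)$ and $P(\Omega_x)\to1$.

Next, $d=O_P(1)$, and (7) gives $\sum_iV_i|\hat W_i|^2=O_P(1+\nu m_c)$. By (8) and (12),

$$\|\hat W^T\Xi_f^4R\|_F=O_P(r)\|R\|_F .$$

The same three choices of $R$ as in stage two give first $\|\hat N\|_F+\|\hat N'\|_F=O_P(1)$ and then, by (16), $\omega=O_P(r)$.

By Lemma 1(a), with probability tending to one, all $k$ with $\lambda_k\ge b$ have $x(k)\ge\min(1,b/4)$. Only finitely many levels are involved, and $\lambda_1=O_P(1)$. Lemma 1(c) completes the proof. $\square$

**6. Proofs of Theorems 3 and 4.** Each bound compares two models. Suppose that their data laws are within $1/2$ in total variation, and that the target lies in two sets at distance $2\Delta$, except with total probability $1/10$. Then every estimator errs by at least $\Delta$ with probability at least $1/5$ under one of the models. The distance condition holds if the Kullback–Leibler divergence is at most $1/4$, or if the $\chi^2$ divergence is at most $1$.

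Multiplying prices and noise by a small constant changes only $c$. So it is enough to verify A1 up to constants. Unless stated otherwise, the noise is $N(0,\tau^2)$.

Let $Z,Z_1,\dots,Z_p$ be independent Brownian motions, and let $s_i=\pm1$ be the sign of $w_i$. For $\lambda_1$ we take $w_i=1/p$. For $0<\delta_i\le1$ define

$$dU_i=-\delta_i^{-2}U_i\,dt+dZ,\qquad U_i(0)=0 .$$

These processes are Gaussian, with

$$EU_i(t)^2\le\delta_i^2/2,\qquad E\{U_i(t)-U_i(u)\}^2\le3\min(|t-u|,\delta_i^2).\tag{17}$$

6.1. *The effect of noise.* Compare

$$X_i=s_i(Z+Z_i)\qquad\text{with}\qquad X_i=s_i(Z+Z_i+\delta_iU_i).$$

The drift $-s_iU_i/\delta_i$ has bounded moments. In the second model $\Gamma_{ij}=s_is_j(1+\delta_i)(1+\delta_j)+1(i=j)$. The values of $w^T\Gamma w$ therefore differ by at least $2\|w\|_1\sum_i|w_i|\delta_i$. If $\delta_i\equiv\delta$, the values of $\lambda_1$ differ by at least $2\delta$.

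Given $Z$ and the times, the assets are independent. Conditioning also on $Z_i$ and using (17), we see that asset $i$ contributes at most $n_i\delta_i^4/(4\tau^2)$ to the divergence. This holds for any sampling scheme. For $\tau>0$, put $\bar\nu_i=\tau^2/n_i$ and $\bar J=\sum_i|w_i|^{4/3}\bar\nu_i^{1/3}$, and choose

$$\delta_i=(|w_i|\bar\nu_i)^{1/3}\bar J^{-1/4}.$$

Then $\sum_i\delta_i^4/\bar\nu_i=1$ and $\sum_i|w_i|\delta_i=\bar J^{3/4}$. We obtain the lower bounds

$$\|w\|_1\bar J^{3/4}\quad\text{for }w^T\Gamma w,\qquad \{\tau^2/(np)\}^{1/4}\quad\text{for }\lambda_1 .\tag{18}$$

If $\tau^2\ge1/\min_in_i$, then $\nu_i\le2\bar\nu_i$. This proves Theorem 3(1), except for the second term in (6).

For Theorem 3(2), take $\delta_i=y^{1/4}(|w_i|\nu_i)^{1/3}J^{-1/4}$ with $y=c/\log(ep)$. The numbers $y_i=\delta_i^4/\nu_i$ sum to $y$. An asset with $\tau^2\ge1/n_i$ contributes at most $y_i/2$, as above.

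For any other asset, reveal its noiseless prices, and let $v$ run over the spacings of its times, starting from $0$. Each spacing has density at most $n_i$, and $y_i\le n_i^2\delta_i^4\le2y_i$. By (17), the contribution is at most

$$\tfrac32\delta_i^2\,E\sum_v\min(1,\delta_i^2/v)\le Cn_i^2\delta_i^4\log\{e/(n_i\delta_i^2)\}\le Cy_i\log(e/y_i).$$

By concavity the total is at most $Cy\log(ep/y)$, which is below $1/4$ for small $c$. Since $\sum_i|w_i|\delta_i=y^{1/4}J^{3/4}$, Theorem 3(2) follows.

6.2. *The effect of a rotating factor.* Put $\bar\nu=\tau^2/n$. To finish Theorem 3(1) we may assume $p\ge\bar\nu^{-3}$, since otherwise the first term in (6) dominates up to a constant. Let

$$\delta=c(\bar\nu^2/p)^{1/5}\le c\bar\nu,\qquad \theta_t=\delta^{-1/2}Z_t .$$

Let $\psi_1,\dots,\psi_p$ be i.i.d. uniform on $[0,2\pi)$ and independent of $Z$. The first model is

$$X_i(t)=\delta\cos(\theta_t+\psi_i).$$

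Its drift is bounded by $1/2$, and $\Gamma_{ij}=\delta\int_0^1\sin(\theta_t+\psi_i)\sin(\theta_t+\psi_j)\,dt$. This matrix has rank at most two and trace at least $\delta(p-|\sum_je^{2\mathrm i\psi_j}|)/2$. So $\lambda_1\ge\delta/8$ with probability at least $1-4/p\ge9/10$.

The second model has $X\equiv0$, so $\lambda_1=0$. Its noise is distributed as $N(0,\tau^2)+\delta\cos\psi_1$. Denote this noise density by $f$.

Let $L(y,u)$ be the ratio of the $N(\delta\cos u,\tau^2)$ density to $f(y)$. Its average over $u$ is $1$. Put

$$\kappa(u,v)=\int\{L(y,u)-1\}\{L(y,v)-1\}f(y)\,dy .$$

By the Cauchy–Schwarz inequality and convexity of the $\chi^2$ divergence,

$$|\kappa|\le e^{4\delta^2/\tau^2}-1=:\kappa_0\le C\delta^2/\tau^2 .$$

In particular $n\kappa_0\le1$. Since $\kappa$ averages to zero in each variable,

$$\kappa(u,v)=\sum_{k,l\ne0}\kappa_{kl}e^{\mathrm i(ku+lv)},\qquad \sum_{k,l}|\kappa_{kl}|^2\le\kappa_0^2 .$$

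Let $\theta'$ be an independent copy of $\theta$, and let $\psi,\psi'$ be independent uniform angles. The $\chi^2$ divergence of the first data law from the second satisfies

$$1+\chi^2=E_{\theta,\theta'}\big[\{E_{\psi,\psi'}(1+h)^n\}^p\big],\qquad h=\int_0^1\kappa(\theta_t+\psi,\theta_t'+\psi')\,dt .$$

Put $z_{kl}=\int_0^1e^{\mathrm i(k\theta_t+l\theta_t')}dt$. Then $E_{\psi,\psi'}h=0$ and $E_{\psi,\psi'}h^2=\sum|\kappa_{kl}|^2|z_{kl}|^2$. Also $(1+h)^n\le1+nh+n^2h^2$, because $n|h|\le1$. By Jensen's inequality,

$$1+\chi^2\le\sup_{k,l\ne0}E\exp(pn^2\kappa_0^2|z_{kl}|^2).\tag{19}$$

The process $\vartheta=k\theta+l\theta'$ is a Brownian motion with variance rate $v=(k^2+l^2)/\delta\ge2/\delta$. Itô's formula gives

$$z_{kl}=\frac2v\Big(1-e^{\mathrm i\vartheta_1}+\mathrm i\int_0^1e^{\mathrm i\vartheta}\,d\vartheta\Big).$$

The real and imaginary parts of the integral are martingales with quadratic variation at most $v$. Hence $E\exp(c_1|z_{kl}|^2/\delta)\le2$ for an absolute constant $c_1>0$. Finally,

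$$pn^2\kappa_0^2\delta\le Cp\delta^5/\bar\nu^2=Cc^5\le c_1$$

for small $c$. By (19), $\chi^2\le1$. This completes the proof of Theorem 3. $\square$

6.3. *The effect of deterministic or synchronized times.* Since $\nu_i^{1/4}\le\bar\nu_i^{1/4}+n_i^{-1/2}$, we have $r(w)\le\|w\|_1\bar J^{3/4}+r^*(w)$. In view of (18), it suffices to prove the lower bounds $r^*(w)$ and $n^{-1/2}$.

For nonrandom times, take $\delta_i=n_i^{-1/2}$ and $h_i(t)=\min\{1,4n_i\min_\ell|t-t_{i\ell}|\}$. Then $\int h_i\,dt\ge1/2$. Compare

$$X_i=s_iZ\qquad\text{with}\qquad X_i=s_i(Z+\delta_ih_iU_i).$$

The two models produce identical data, because $h_i$ vanishes at the times of asset $i$. The drift $s_i\delta_i(h_i'-n_ih_i)U_i$ has bounded moments by (17). In the second model,

$$w^T\Gamma w=\int_0^1\Big\{\sum_i|w_i|(1+\delta_ih_i)\Big\}^2dt\ge\|w\|_1^2+r^*(w),$$

while in the first $w^T\Gamma w=\|w\|_1^2$. Taking $w_i=1/p$ shows that $\lambda_1\ge1+n^{-1/2}$ in the second model, while $\lambda_1=1$ in the first.

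For synchronized times, compare $X_i=s_iZ$ with $X_i=s_i(1+n^{-1/2})^{1/2}Z$. The data depend on the model only through $n$ independent Gaussian increments, so the divergence is at most $1/4$. The targets differ by $r^*(w)$ and by $n^{-1/2}$. This proves Theorem 4. $\square$

## 7. Proofs of Propositions 1 and 2.

7.1. *Analyze $S(m)$ for the effect of discretization.* For (i), split $\int h_k\,dX_i$ into its drift and martingale parts. By A1 and the Burkholder–Davis–Gundy inequality, their $L^{2\beta}$-norms are at most $C/m$ and $Cm^{-1/2}$. This gives the first bound. It also shows that the products involving a drift contribute at most $Cm^{-1/2}$ in $L^2$ to the sum.

The product of the two martingale parts, minus $\int h_k\tilde h_k\gamma_{ij}\,dt$, has $L^2$-norm at most $C/m$. Within each residue class of $k$ modulo 4, these terms are martingale differences. Their sum therefore has $L^2$-norm at most $Cm^{-1/2}$. The two end intervals contribute at most $C/m$. This proves (i).

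For (ii) we use the following consequence of Lieb's concavity theorem [Tropp (2011), Section 2, and Tropp (2012), Lemma 5.8]. If $0\preceq T_k\preceq I$ are adapted $p\times p$ matrices with conditional means $\bar T_k$ given the past, then for all real $u$,

$$E\operatorname{tr}\exp\Big\{u\sum_kT_k-(e^u-1)\sum_k\bar T_k\Big\}\le p .\tag{20}$$

Put

$$\alpha_k=p^{-1/2}\int\phi_k\sigma^TdB,\qquad \Sigma_k=p^{-1}\int\phi_k^2\gamma\,dt .$$

The matrices $\alpha_k\alpha_k^T$ and $\Sigma_k$ have the same conditional mean $\bar\Sigma_k$ at time $(k-1)/m$. Let $M_k$ denote either sequence. Then $E(m\operatorname{tr}M_k)^\beta\le C$.

Let $\rho=m^{-1+1/(\beta-1)}$ and $\eta=(xm)^{-1/2}/2\le1/2$. Apply (20), separately for odd and even $k$, with

$$T_k=\rho^{-1}M_k1(\operatorname{tr}M_k\le\rho),\qquad u=\pm\eta .$$

Since $e^u-1\le u+u^2$, Markov's inequality shows that with probability at least $1-4/(np)$,

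$$\pm\rho\sum_k(T_k-\bar T_k)\preceq\eta\bar\Sigma+2\eta^{-1}\rho\log(np^2)I,\qquad \bar\Sigma=\sum_k\bar\Sigma_k .$$

The parts removed by truncation, and their conditional means, have total expected trace at most $C(m\rho)^{1-\beta}=C/m$. The matrix $\Sigma-\sum_k\Sigma_k$ is positive semidefinite, with expected trace at most $2/m$. Also $\rho\log(np^2)\prec1/m$ and $1/(\eta m)=4\eta x$. Therefore, for some $H\prec1$,

$$\pm\Big(\sum_k\alpha_k\alpha_k^T-\bar\Sigma\Big)\preceq\eta(\bar\Sigma+HxI),\qquad \pm(\Sigma-\bar\Sigma)\preceq\eta(\bar\Sigma+HxI).$$

The second inequality gives $\bar\Sigma\preceq2\Sigma+HxI$. Hence $\|\sum_k\alpha_k\alpha_k^T-\Sigma\|_x\prec\eta$.

Finally, write $A(m)=A^M+A^\mu$, where $A^M$ has columns $\alpha_k$ and $A^\mu$ is the drift part. We have just shown that $\|(\Sigma+xI)^{-1/2}A^M\|\prec1$. Since $E\|A^\mu\|_F^2\le C/m$, we also have $\|(\Sigma+xI)^{-1/2}A^\mu\|\prec\eta$. Expanding $A(m)A(m)^T$ proves (ii). $\square$

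7.2. *Analyze $\Xi$ for the effects of noise and random times.* Given $\mathcal F$, the summands in (3) are independent, with mean $\int\phi'(X_i-\tilde X_i)\,dt$ and second moment at most $n_i\nu_i\int\varrho_i\phi'\phi'^Tdt$. Since $q_i\ge n_i/13$, this gives the centering, the independence and (7).

On an interval of length $v$, the oscillation of $X_i$ has $2\beta$th moment at most $Cv^\beta$. The distance from a fixed $t$ to the nearest pilot time has $\beta$th moment at most $Ck_i^{-\beta}$. So does each of the $k_i+1$ pilot spacings. Since $1/k_i\le Cn_i\nu_i$,

$$E|X_i(t)-\tilde X_i(t)|^{2\beta}\le C(n_i\nu_i)^\beta,\qquad E\sup_t|X_i(t)-\tilde X_i(t)|^{2\beta}\le Ck_i(n_i\nu_i)^\beta .$$

This proves (i), and it gives $\max_iV_i\prec1$.

For (ii), write $\xi_i^s=\sum_{\ell\in I_i^s}z_{i\ell}$ as a sum of conditionally independent centered vectors. They satisfy

$$|z_{i\ell}|\le Cmn^{-1}\Big(|\varepsilon_{i\ell}|+\sup_t|X_i-\tilde X_i|\Big),\qquad E|z_{i\ell}|^{2\beta}\le Cn(m^2\nu/n)^\beta .$$

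The Marcinkiewicz–Zygmund inequality gives $E|\xi_i^s|^{2\beta}\le Cn(m^2\nu)^\beta$. Hence $\max_i|\xi_i^s|\prec m\sqrt\nu$. Bound (8) follows directly from (7) and independence over $i$.

For (9) we use Theorem I of Tropp (2016). For a sum $T=\sum_jT_j$ of independent centered $d_1\times d_2$ matrices, it states that

$$(E\|T\|^2)^{1/2}\le(C_dv)^{1/2}+C_d\big(E\max_j\|T_j\|^2\big)^{1/2},$$

where $v=\max\{\|ETT^T\|,\|ET^TT\|\}$ and $C_d=4(1+2\lceil\log(d_1+d_2)\rceil)$. Apply it, given $\mathcal F$, $L$ and $R$, to

$$L^T\Xi^sR=p^{-1/2}\sum_{i,\ell}L_i\,z_{i\ell}^TR,$$

with the $L_i$ written as column vectors. By (7),

$$v\le\frac{C\nu m}p\,\max_iV_i\,\max\{\|L\|^2\|R\|_F^2,\ \|L\|_F^2\|R\|^2\}.$$

The moment bound on $z_{i\ell}$ gives $E(\max_{i,\ell}|z_{i\ell}|^2\mid\mathcal F)\prec m^2\nu/n$. Since $C_d\prec1$ and $\max_iV_i\prec1$, (9) follows. $\square$
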